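\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\def\CC{\mathbb C}
\def\ZZ{\mathbb Z}
\def\RR{\mathbb R}
\def\EE{\mathbb E}
\def\LL{\mathcal L}
\newcommand{\carl}{\mathcal{C}}
\newcommand{\Lp}{\mathrm{L}}
\renewcommand{\Re}{\operatorname{Re}}

\title{A short proof of the Laplace--Carleson embedding theorem on $\Lp^\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Jacob, Partington, Pott, Rydhe and Schwenninger that describes the measures $\mu$ for which the Laplace transform maps $\Lp^\infty(0,\infty)$ into $\Lp^q(\CC_+,d\mu)$, $2\le q<\infty$. All five of its conditions, with the full parameter ranges and the equivalence of norms, come from one closed chain of four inequalities. The tools are Plancherel's theorem, the mean value property and an average over signs.
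\end{abstract}

{\bf 2020 Subject Classification.} 44A10, 46E15, 47D06, 93B28.

\section{Introduction}

The subject of this note is the Laplace transform
\[
\LL f(w)=\int_0^\infty e^{-ws}f(s)\,ds,\qquad w\in\CC_+=\{\Re w>0\},
\]
regarded as a map from a function space $Z$ on $(0,\infty)$ into $\Lp^q(\CC_+,d\mu)$. Such a map is called a \textit{Laplace--Carleson embedding}. The spaces $Z=\Lp^p$ with $p<\infty$ were studied in \cite{jpp13,jpp14,Rydhe}. For $Z=\Lp^\infty$ and $2\le q<\infty$, Jacob, Partington, Pott, Rydhe and Schwenninger \cite[Theorem~2.3]{JPPRS} characterized boundedness by two conditions on Carleson intensities and two on Berezin transforms. We give a shorter proof of their theorem, which is stated in full as Theorem~\ref{thm:main} below. Its interest lies in control theory: for a diagonal system $\dot x=Ax+Bu$, it decides whether bounded inputs produce bounded states.

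The proof in \cite{JPPRS}, the only one known to us, has three parts. Necessity uses modulated indicator functions, whose transforms are separated by off-diagonal estimates and a splitting of the scales into residue classes. Sufficiency uses Carleson's embedding theorem and the Hausdorff--Young inequality. Finally, each Berezin transform is estimated by tiling the half-plane and summing over pairs of scales.

Two observations remove most of this work. First, one of the Berezin transforms is, up to normalization, the $q$-th power of the norm of $\LL(s^{a-1}e^{-\bar zs})$. Testing on signed sums of these functions leads from boundedness directly to the Berezin condition. That condition dominates the intensities pointwise, so the implications form a cycle, and no Berezin transform has to be estimated by intensities. Second, once a power weight is allowed on $(0,\infty)$, the other Berezin condition is an instance of the same cycle.

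The individual techniques are classical. Testing on sums of kernels with random signs is Luecking's method \cite{Lue93}; see \cite{PRS} for Carleson measures on mixed norm spaces of the disc. The combination of the mean value inequality with Fubini's theorem is the standard treatment of Bergman spaces, as in \cite{Lue83}. Single functions $s^{N-1}e^{-\lambda s}$ serve as test functions in \cite[Section~2]{jpp13}, and power weights and Bergman spaces are used for $\Lp^p$-embeddings in \cite{Rydhe}. The statement of the theorem and the decomposition into dyadic strips are from \cite{JPPRS}, but no result of that paper is assumed.

The complete proof is in Section~\ref{sec:intensities}. Sections~\ref{sec:orlicz} and~\ref{sec:adm} record brief consequences for Orlicz spaces and for admissible operators.

\subsection{Notation}

Throughout, $\mu$ is a positive Borel measure on $\CC_+$. Intervals $I\subset i\RR$ have finite positive length $|I|$ and may contain their endpoints. The open disc with centre $w$ and radius $\rho$ is $D(w,\rho)$. For $X,Y\in[0,\infty]$ we write $X\lesssim Y$ if $X\le CY$, where $C$ depends only on the exponents in the statement at hand, and $X\approx Y$ if also $Y\lesssim X$. The norm of an unbounded embedding is $\infty$.

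\section{Laplace--Carleson embeddings}

\subsection{Carleson intensities and Berezin transforms}\label{sec:intensities}

For an interval $I\subset i\RR$ and $n\in\ZZ$, the \textit{Carleson square} and the \textit{dyadic strip} are
\[
Q_I=\{x+iy\mid iy\in I,\ 0<x\le|I|\},\qquad S_n=\{w\mid 2^n\le\Re w<2^{n+1}\}.
\]
We write $\mu_n$ for the restriction of $\mu$ to $S_n$.

\begin{definition}
For $\beta,t>0$, the {\rm Carleson intensities} of $\mu$ are
\[
\carl_\beta[\mu]=\sup_I\frac{\mu(Q_I)}{|I|^\beta},\qquad
\carl_\beta[\mu](t)=\sup_{|I|=t}\frac{\mu(Q_I)}{t^\beta}.
\]
\end{definition}

\begin{definition}
For $\alpha>-1$ and $z\in\CC_+$, the {\rm Berezin transforms} of $\mu$ are
\[
\widetilde B_\alpha\mu(z)=\int_{\CC_+}\frac{(\Re z)^{2+2\alpha}}{|w+\bar z|^{4+2\alpha}}\,d\mu(w),\qquad
B_\alpha\mu(z)=\int_{\CC_+}\frac{(\Re z)^{2+\alpha}(\Re w)^\alpha}{|w+\bar z|^{4+2\alpha}}\,d\mu(w).
\]
\end{definition}

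The result to be proved is the following.

\begin{theorem}[{\cite[Theorem~2.3]{JPPRS}}]\label{thm:main}
Let $2\le q<\infty$ and $\alpha>-1$. Then
\begin{equation}\label{eq:main}
\|\LL\colon\Lp^\infty(0,\infty)\to\Lp^q(\CC_+,d\mu)\|^q
\approx\sum_{n\in\ZZ}\carl_q[\mu_n]
\approx\int_0^\infty\carl_q[\mu](t)\,\frac{dt}{t}.
\end{equation}
If $q<4+2\alpha$, these quantities are also comparable to
\begin{equation}\label{eq:B1}
\int_0^\infty t^{1-q}\sup_{\Re z=t}\widetilde B_\alpha\mu(z)\,dt,
\end{equation}
and if $q<4+\alpha$, they are comparable to
\begin{equation}\label{eq:B2}
\int_0^\infty t^{1-q}\sup_{\Re z=t}B_\alpha\mu(z)\,dt.
\end{equation}
The constants depend only on $q$ and $\alpha$. In particular, in the stated ranges, finiteness of any one of these sums or integrals is equivalent to boundedness of the embedding.
\end{theorem}

The theorem will follow from Theorems~\ref{thm:nec} and~\ref{thm:suf}, which allow a power weight. Both use a covering lemma, essentially \cite[Lemma~2.4(i)]{JPPRS}.

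\begin{lemma}\label{lem:cover}
Put $m_n[\mu]=\sup_{|I|=2^{n+1}}\mu_n(Q_I)$. If $\beta\ge1$, then
\[
2^{-(n+1)\beta}m_n[\mu]\le\carl_\beta[\mu_n]\le2^{-n\beta}m_n[\mu].
\]
\end{lemma}

\begin{proof}
The first inequality holds by definition. For the second, put $u=2^{-n}|I|$. If $u<1$, then $Q_I$ misses $S_n$. Otherwise $Q_I\cap S_n$ is covered by $\lceil u/2\rceil\le u\le u^\beta$ Carleson squares of side $2^{n+1}$, so $\mu_n(Q_I)\le u^\beta m_n[\mu]$.
\end{proof}

Now fix exponents
\begin{equation}\label{eq:exponents}
2\le r<\infty,\qquad a>b>\tfrac12,\qquad \beta=br,
\end{equation}
so that $\beta>1$, and define
\begin{align*}
N[\mu]&=\sup\Big\{\int_{\CC_+}|\LL f|^r\,d\mu\ \Big|\ |f(s)|\le s^{b-1}\text{ for a.e. }s>0\Big\},\\
K\mu(z)&=\int_{\CC_+}\frac{(\Re z)^{(a-b)r}}{|w+\bar z|^{ar}}\,d\mu(w).
\end{align*}
For $b=1$, $N[\mu]$ is the $r$-th power of the norm of the embedding on $\Lp^\infty$. The integrands below are measurable, since $t^\beta\carl_\beta[\mu](t)$ is nondecreasing and $t\mapsto\sup_{\Re z=t}K\mu(z)$ is lower semicontinuous by Fatou's lemma.

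\begin{theorem}\label{thm:nec}
With exponents as in \eqref{eq:exponents},
\[
\sum_{n\in\ZZ}\carl_\beta[\mu_n]
\lesssim\int_0^\infty\carl_\beta[\mu](t)\,\frac{dt}{t}
\lesssim\int_0^\infty\sup_{\Re z=t}K\mu(z)\,\frac{dt}{t}
\lesssim N[\mu].
\]
\end{theorem}

\begin{proof}
We take the three inequalities in order.

\textbf{Step 1.} For $2^{n+1}\le t\le2^{n+2}$, Lemma~\ref{lem:cover} gives $\carl_\beta[\mu_n]\le4^\beta\carl_\beta[\mu](t)$. Integrate over this range against $dt/t$ and sum over $n$.

\textbf{Step 2.} Let $I$ have length $t$ and midpoint $i\xi$, and put $z=t+i\xi$. Then $|w+\bar z|\le3t$ for $w\in Q_I$, so $t^{-\beta}\mu(Q_I)\le3^{ar}K\mu(z)$.

\textbf{Step 3.} For $z\in\CC_+$ let $f_z(s)=(\Re z)^{a-b}s^{a-1}e^{-\bar zs}$. Then
\[
\LL f_z(w)=\frac{\Gamma(a)(\Re z)^{a-b}}{(w+\bar z)^a},
\qquad\text{so}\qquad
\int_{\CC_+}|\LL f_z|^r\,d\mu=\Gamma(a)^rK\mu(z).
\]
Choose any points $z_n\in S_n$, for $n$ in a finite subset of $\ZZ$. If $2^{n-1}s\le u\le2^ns$, then $u\le s\Re z_n\le4u$, and hence $|f_{z_n}(s)|\le s^{b-1}(4u)^{a-b}e^{-u}$. Integrating over this range against $du/u$ and summing, we get
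\[
\sum_n|f_{z_n}(s)|\le Cs^{b-1},\qquad C=\frac{4^{a-b}\,\Gamma(a-b)}{\log2}.
\]
Let $\EE$ denote the average over all choices of signs $\varepsilon_n=\pm1$. Since $r\ge2$, all complex numbers $c_n$ satisfy
\[
\sum_n|c_n|^r\le\Big(\sum_n|c_n|^2\Big)^{r/2}
=\Big(\EE\Big|\sum_n\varepsilon_nc_n\Big|^2\Big)^{r/2}
\le\EE\Big|\sum_n\varepsilon_nc_n\Big|^r.
\]
Taking $c_n=\LL f_{z_n}(w)$ and integrating in $w$ gives
\[
\Gamma(a)^r\sum_nK\mu(z_n)
\le\EE\int_{\CC_+}\Big|\LL\Big(\sum_n\varepsilon_nf_{z_n}\Big)\Big|^r\,d\mu
\le C^rN[\mu].
\]
As the points $z_n$ were arbitrary, it follows that
\[
\int_0^\infty\sup_{\Re z=t}K\mu(z)\,\frac{dt}{t}
\le\sum_{n\in\ZZ}\sup_{z\in S_n}K\mu(z)\lesssim N[\mu].\qedhere
\]
\end{proof}

One more inequality closes the chain.

\begin{theorem}\label{thm:suf}
With exponents as in \eqref{eq:exponents}, $N[\mu]\lesssim\sum_{n\in\ZZ}\carl_\beta[\mu_n]$.
\end{theorem}

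\begin{proof}
We may assume that the sum is finite, so that each $\mu_n$ is $\sigma$-finite. Let $|f(s)|\le s^{b-1}$ and $F=\LL f$. Then $F$ is analytic on $\CC_+$ and $|F(x+iy)|\le\Gamma(b)x^{-b}$. By Plancherel's theorem and $b>1/2$,
\[
\int_\RR|F(x+iy)|^r\,dy
\lesssim x^{-b(r-2)}\int_0^\infty s^{2b-2}e^{-2xs}\,ds
\lesssim x^{1-\beta}.
\]
Fix $n$ and put $\rho=2^{n-1}$. For $w\in S_n$ the disc $D(w,\rho)$ lies in the strip $\rho<x<5\rho$. By the mean value property and Jensen's inequality, $|F(w)|^r$ is at most the average of $|F|^r$ over this disc. Also, any disc of radius $\rho$ meets $S_n$ in a subset of a Carleson square of side $4\rho=2^{n+1}$. Thus Tonelli's theorem yields
\begin{align}
\int_{\CC_+}|F|^r\,d\mu_n
&\le\frac1{\pi\rho^2}\int_\rho^{5\rho}\!\!\int_\RR|F(x+iy)|^r\,\mu_n\big(D(x+iy,\rho)\big)\,dy\,dx\notag\\
&\le\frac{m_n[\mu]}{\pi\rho^2}\int_\rho^{5\rho}\!\!\int_\RR|F(x+iy)|^r\,dy\,dx.\label{eq:local}
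\end{align}
The last expression is $\lesssim\rho^{-\beta}m_n[\mu]\lesssim\carl_\beta[\mu_n]$. Sum over $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorems~\ref{thm:nec} and~\ref{thm:suf}, the four quantities in Theorem~\ref{thm:nec} are comparable, for every measure. It remains to choose the exponents.

The choice $(r,a,b)=(q,2,1)$ gives \eqref{eq:main}.

If $q<4+2\alpha$, take $(r,a,b)=(q,(4+2\alpha)/q,1)$. Then $\beta=q$ and $K\mu(z)=(\Re z)^{2-q}\widetilde B_\alpha\mu(z)$, which gives \eqref{eq:B1}.

If $q<4+\alpha$, take $(r,a,b)=(2,2+\alpha,(q+\alpha)/2)$ and the measure $d\nu(w)=(\Re w)^\alpha\,d\mu(w)$. Here \eqref{eq:exponents} holds because $1<q+\alpha<4+2\alpha$. Now $\beta=q+\alpha$ and $K\nu(z)=(\Re z)^{2-q}B_\alpha\mu(z)$, so \eqref{eq:B2} is comparable to $\sum_n\carl_{q+\alpha}[\nu_n]$. Since $(\Re w)^\alpha\approx2^{n\alpha}$ on $S_n$, Lemma~\ref{lem:cover} gives
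\[
\carl_{q+\alpha}[\nu_n]\approx2^{-n(q+\alpha)}m_n[\nu]\approx2^{-nq}m_n[\mu]\approx\carl_q[\mu_n].\qedhere
\]
\end{proof}

\begin{remark}
The restrictions $q<4+2\alpha$ and $q<4+\alpha$ both express the condition $a>b$. They cannot be relaxed, since for a point mass the integrals \eqref{eq:B1} and \eqref{eq:B2} otherwise diverge at $t=0$.

It is shown separately in \cite[Theorem~2.5]{JPPRS} that $\sum_n\carl_q[\mu_n]<\infty$ remains necessary for $1\le q<2$. That range lies outside Theorem~\ref{thm:main}, and Step~3 does not cover it.
\end{remark}

\subsection{Embeddings on Orlicz spaces}\label{sec:orlicz}

Estimate \eqref{eq:local} also gives a quick proof of \cite[Theorem~2.10]{JPPRS}. For admissibility on finite time intervals, much more general results of this kind have since been obtained through uniform integrability \cite{PS,APS}.

An \textit{$N$-function} is a convex increasing function $\Phi\colon[0,\infty)\to[0,\infty)$ such that $\Phi(t)/t$ tends to $0$ as $t\to0$ and to $\infty$ as $t\to\infty$. The norm of the Orlicz space $\Lp^\Phi$ is $\|f\|_\Phi=\inf\{k>0\mid\int\Phi(|f|/k)\le1\}$. The complementary function $\Phi^c$ is again an $N$-function, and H\"older's inequality reads $\int|fg|\le2\|f\|_\Phi\|g\|_{\Phi^c}$; see \cite{RaoRen}.

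\begin{corollary}
Let $2\le q<\infty$. If $\LL\colon\Lp^\infty(0,\infty)\to\Lp^q(\CC_+,d\mu)$ is bounded, then so is $\LL\colon\Lp^\Phi(0,\infty)\to\Lp^q(\CC_+,d\mu)$ for some $N$-function $\Phi$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, $W(s)=\sum_n\carl_q[\mu_n]2^{n-1}e^{-2^{n-1}s}$ is integrable on $(0,\infty)$. Following de la Vall\'ee Poussin, choose $0=t_0<t_1<\dots\to\infty$ with $\sum_k\int_{\{W>t_k\}}W<\infty$, and put
\[
\Psi(t)=\int_0^t\sum_k\big(1-e^{-(u-t_k)_+}\big)\,du.
\]
This is an $N$-function, and $W\in\Lp^\Psi$ because $\Psi(W)\le\sum_kW\chi_{\{W>t_k\}}$. Let $\Phi(t)=\Psi^c(t^q)$, so that $\||f|^q\|_{\Psi^c}=\|f\|_\Phi^q$.

For $f\in\Lp^\Phi$ and $\rho>0$, the number $P_\rho=(\int_0^\infty|f(s)|^q\rho e^{-\rho s}\,ds)^{1/q}$ is finite, as $e^{-\rho s}$ belongs to $\Lp^\Psi$. For $x\ge\rho$, Jensen's inequality and Plancherel's theorem give
\[
|\LL f(x+iy)|\le P_\rho/\rho,\qquad\int_\RR|\LL f(x+iy)|^2\,dy\le2\pi P_\rho^2/\rho.
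\]
Hence $\int_\RR|\LL f(x+iy)|^q\,dy\le2\pi\rho^{1-q}P_\rho^q$. Estimate \eqref{eq:local} holds for every analytic $F$, and with $r=q$ it gives
\[
\int_{\CC_+}|\LL f|^q\,d\mu\lesssim\sum_n\carl_q[\mu_n]P_{2^{n-1}}^q=\int_0^\infty|f|^qW\,ds\le2\|W\|_\Psi\|f\|_\Phi^q.\qedhere
\]
\end{proof}

\section{Admissible operators}\label{sec:adm}

Let $2\le q<\infty$, and let $A$ be the diagonal operator on $\ell^q$ with eigenvalues $\lambda_k$, $\Re\lambda_k<0$. Let $B=(B_k)$ be a sequence with $(B_k/(1-\lambda_k))\in\ell^q$. The solution of $\dot x=Ax+Bu$, $x(0)=0$, has coordinates
\[
x_k(\tau)=B_k\int_0^\tau e^{\lambda_ks}u(\tau-s)\,ds.
\]
The control operator $B$ is \textit{infinite-time $\Lp^\infty$-admissible} if there is a constant $C$ such that $\|x(\tau)\|_{\ell^q}\le C\|u\|_\infty$ for all $\tau>0$ and all $u\in\Lp^\infty(0,\tau)$.

\begin{corollary}
Let $a>1$. Then $B$ is infinite-time $\Lp^\infty$-admissible if and only if
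\[
\int_0^\infty t^{(a-1)q}\sup_{\Re z=t}\|(z-A)^{-a}B\|_{\ell^q}^q\,\frac{dt}{t}<\infty.
\]
\end{corollary}

For $q=2$ this is the resolvent condition of \cite[Theorem~3.6]{JPPRS}, with $a=2+\alpha$.

\begin{proof}
As in \cite{jpp14}, put $\mu=\sum_k|B_k|^q\delta_{-\lambda_k}$, and take $r=q$ and $b=1$. Then $\|x(\tau)\|_{\ell^q}^q=\int|\LL f|^q\,d\mu$ for $f(s)=u(\tau-s)\chi_{(0,\tau)}(s)$. By Fatou's lemma, admissibility is therefore equivalent to $N[\mu]<\infty$. Since
\[
(\Re z)^{(a-1)q}\|(z-A)^{-a}B\|_{\ell^q}^q=K\mu(\bar z),
\]
Theorems~\ref{thm:nec} and~\ref{thm:suf} give the result.
\end{proof}

\end{document}
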